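\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}

\title[Weakly-special varieties over number fields]{Weakly-special varieties with non-dense rational points over number fields of bounded rank}
\author{Claude}
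\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G05 (11G35, 14G12)}
\keywords{weakly-special varieties, rational points, multiple fibers, Chevalley--Weil theorem}

\begin{document}

\begin{abstract}
We construct a weakly-special non-special smooth projective threefold $X$ over $\mathbb{Q}$ such that $X(\mathbb{Q}(V))$ is not dense for any variety $V$ over $\mathbb{Q}$. The Albanese variety of $X$ has dense rational points, and neither finite descent nor the Brauer--Manin obstruction accounts for the non-density. In higher dimension, we obtain the same conclusion over all number fields on which a given elliptic curve has rank below a prescribed bound. The results are unconditional. Because of the bound on the rank, they do not disprove the Weakly Special Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Varieties are geometrically integral, separated and of finite type. By the Chevalley--Weil theorem, potential density of rational points on a smooth projective variety passes to its finite \'etale covers. Lang's conjecture therefore allows potential density only for the following varieties.

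\begin{definition}
A smooth projective variety $X$ over a field $k$ of characteristic zero is \emph{weakly-special} if every variety of general type which is rationally dominated by a connected finite \'etale cover of $X_{\overline{k}}$ is a point.
\end{definition}

Following Abramovich and Colliot-Th\'el\`ene, Harris and Tschinkel conjectured that there is no other restriction \cite[Conjecture~1.2]{HT}.

\begin{conjecture}[Weakly Special Conjecture]\label{conj}
Every weakly-special variety over a number field has dense rational points over some finite extension.
\end{conjecture}

Campana predicts instead that potential density holds only for the smaller class of special varieties \cite{Ca04}. Bogomolov and Tschinkel found threefolds which are weakly-special but not special \cite{BT}. For some of these, Bartsch, Javanpeykar and Rousseau proved that the \emph{non-constant} $K(V)$-points are not dense, for every finitely generated field $K$ of characteristic zero and every variety $V$ over $K$ \cite{BJR}. Their theorem leaves $X(K)$ untouched.

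Over number fields, the evidence against Conjecture \ref{conj} is conditional. The conjecture contradicts the abc conjecture \cite{BCJW}, any single open case of Campana's Orbifold Mordell Conjecture with finite multiplicities \cite{Jav}, and hence any polynomial form of abc \cite{vS}; see \cite{BJ} for integral points. A proof of Vojta's conjecture, which implies abc, was announced by Alp\"oge in December 2026, as reported in \cite{Unif}. We have not seen that proof and do not use it.

In this paper we prove non-density of \emph{all} rational points, unconditionally, on certain weakly-special non-special varieties over certain number fields. Over a given field this can happen for reasons unrelated to Campana's conjecture: there may be no local points, or the Albanese variety may have rank zero. Our examples have Albanese varieties with dense rational points, and they also satisfy the following condition.

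\begin{definition}
Let $X$ be a smooth projective variety over a number field $K$. Consider the adelic points of $X$ which are orthogonal to $\Br(X)$ and lift to some twist of every $X$-torsor under a finite $K$-group scheme. We say that $X$ is \emph{unobstructed} over $K$ if, for every finite place $w$, their $w$-components are Zariski dense in $X_{K_w}$.
\end{definition}

We make no claim about the finer \'etale Brauer--Manin set.

\begin{alphtheorem}\label{thm:A}
Let $E$ be the elliptic curve $y^2=x^3-25x$, which has rank one over $\mathbb{Q}$. There is a smooth projective threefold $X$ over $\mathbb{Q}$ with Albanese variety $E\times E$ such that the following hold.
\begin{enumerate}
\item $X$ is weakly-special and not special.
\item $X(\mathbb{Q})$ is infinite, and $X$ is unobstructed over every number field.
\item If $K$ is a number field with $\rk E(K)=1$ and $V$ is a variety over $K$, then $X(K(V))$ is not dense in $X_{K(V)}$. In particular, $X(K)$ is not dense.
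\end{enumerate}
\end{alphtheorem}

For example, (3) applies to $\mathbb{Q}$ and to $\mathbb{Q}(\sqrt{5p})$ for every prime $p\equiv 3 \bmod 8$, since such primes are not congruent numbers. Theorem \ref{thm:A} is the case $n=2$ of our main result.

\begin{alphtheorem}\label{thm:B}
Let $E$ be an elliptic curve of positive rank over a number field $k$, with $E[2]\subset E(k)$, and let $n\geq 2$. There are a smooth projective variety $X$ over $k$, a surjective morphism $\pi\colon X\to E^n$ and a dense open $U\subset E^n$ such that the following hold.
\begin{enumerate}
\item $X$ is weakly-special and not special, and $\pi$ induces an isomorphism on topological fundamental groups. If $n=2$, then $\dim X=3$.
\item $X(k)$ is infinite, and $X$ is unobstructed over every finite extension of $k$.
\item Let $L/k$ be finitely generated, and let $K$ be the algebraic closure of $k$ in $L$. For all but finitely many $(P_1,\ldots,P_n)\in U(L)\cap\pi(X(L))$, the points $P_1,\ldots,P_n$ lie in $E(K)$ and are linearly independent over $\mathbb{Z}$.
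\end{enumerate}
In particular, if $\rk E(K)<n$, then only finitely many fibers of $\pi$ over $U(L)$ have an $L$-point, and $X(L)$ is not dense in $X_L$.
\end{alphtheorem}

Thus every finitely generated field of characteristic zero is covered by some $n$. By the theorems of Kato and Rohrlich \cite{Kato,Roh}, for $k=\mathbb{Q}$ and a prime $p$, a single $n$ covers all number fields inside $\mathbb{Q}(\mu_{p^\infty})$. However, $n$ has to be chosen after the rank bound, so \emph{we do not disprove Conjecture \ref{conj}}. Unlike the threefolds of \cite{BT}, our varieties are also not simply-connected.

Theorem \ref{thm:B} gives cases of Lang's conjecture as well, over the same fields.

\begin{alphcorollary}\label{cor:C}
With $E$ and $n$ as above, there is a smooth projective $n$-fold $Y$ over $k$ with ample canonical bundle, a rational point, and a surjection $Y\to E^n$ inducing an isomorphism on fundamental groups, such that $Y(K(V))$ is not dense in $Y_{K(V)}$ for any number field $K\supset k$ with $\rk E(K)<n$ and any variety $V$ over $K$.
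\end{alphcorollary}

Every finite \'etale cover of $Y$ has surjective Albanese map. So Corollary \ref{cor:C} cannot be obtained by applying Faltings's theorem on subvarieties of abelian varieties to these covers.

\subsection{Outline of paper}
The fibration $\pi$ is constructed in Section \ref{sec:construction} and studied geometrically in Section \ref{sec:geometry}. Rational points are treated in Section \ref{sec:points} and adelic points in Section \ref{sec:adelic}. The argument over number fields has three steps.
\begin{enumerate}
\item For each $j$, the fibration has double fibers along the branch divisor of a double cover of the $j$-th factor $E$. If that cover became \'etale on $X$, then Chevalley--Weil and Faltings's theorem would give non-density as in \cite{DG,CTSSD}, but $X$ would not be weakly-special.
\item We arrange that the cover stays ramified on $X$, but only over a finite set $Z_j$ of torsion points of $E^n$. This makes $X$ weakly-special. The idea of removing \'etale covers by modifying a fibration over a locus of codimension at least two comes from \cite{BT}.
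\item We choose the $Z_j$ so that a point of $E^n$ which reduces into each of them, at some good prime, has linearly independent coordinates. A point with dependent coordinates thus avoids one $Z_j$ at \emph{all} good primes, and the Chevalley--Weil argument applies to the corresponding ramified cover. Local conditions were used to force large rank by Holmes and Pannekoek \cite{HP}, in the setting of Kummer varieties.
\end{enumerate}

\section{The construction}\label{sec:construction}

We keep the notation of Theorem \ref{thm:B}. Write $E$ as $y^2=x(x-\alpha)(x-\beta)$, fix a point $P_0\in E(k)$ of infinite order, and put $A=E^n$. Discrete valuations have value group $\mathbb{Z}$.

\subsection{Genus one curves}
For a field $F\supset k$ and $a,b,c\in F^\times$, let $\Gamma(a,b,c)\subset\mathbb{P}^3_F$ be the curve
\begin{equation}\label{eq:gamma}
ax_0^2-bx_1^2=\alpha c\,x_3^2,\qquad ax_0^2-ab\,x_2^2=\beta c\,x_3^2.
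\end{equation}
This is the usual $2$-covering of the quadratic twist $E^{(c)}\colon y^2=x(x-\alpha c)(x-\beta c)$ attached to $(a,b)$. It is smooth of genus one, with Jacobian $E^{(c)}$, and it depends only on the classes of $a,b,c$ modulo squares. As $\Gamma(1,1,c)$ contains $(1:1:1:0)$, it is isomorphic to $E^{(c)}$.

\begin{lemma}\label{lem:gamma}
Let $v$ be a discrete valuation of $F$ for which $2$, $\alpha$, $\beta$ and $\alpha-\beta$ are units. If $\Gamma(a,b,c)$ has an $F$-point, then $v(c)$ is odd, or $v(a)$ and $v(b)$ are both even. The converse holds if every unit of $v$ is a square.
\end{lemma}
\begin{proof}
The number of odd integers among $v(a),v(b),v(ab)$ is zero or two. So the stated condition means that at least three of $v(a),v(b),v(ab),v(c)$ have the same parity.

Put $q=(ax_0^2,\,bx_1^2,\,abx_2^2,\,cx_3^2)$. The equations \eqref{eq:gamma} are linear in $q$, and they give a relation with unit coefficients between any three entries of $q$. At an $F$-point, let $\mu$ be the least valuation of an entry. If two entries had valuation greater than $\mu$, then all four would. Hence three entries have valuation $\mu$, which gives the condition.

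Conversely, the linear equations have the solutions
\[
(1,1,1,0),\quad (\beta,\beta-\alpha,0,1),\quad(\alpha,0,\alpha-\beta,1),\quad(0,-\alpha,-\beta,1).
\]
Select three of $a,b,ab,c$ whose valuations have the same parity. Take the solution supported on these three positions and multiply it by one of the three selected elements. The resulting non-zero values for the $x_i^2$ have even valuation, so they are squares.
\end{proof}

\subsection{Torsion points}
Let $T,T'$ be a basis of $E[2]$. Define $t_j=(t_{j1},\ldots,t_{jn})\in A[2]$ for $1\leq j\leq n$ as follows: $t_1=0$, $t_2=(T,T',0,\ldots,0)$, and for $j\geq 3$ the point $t_j$ has $T$ in position $j$ and $0$ elsewhere. For $m\in\mathbb{Z}^n$ we then have
\begin{equation}\label{eq:parity}
\sum_i m_it_{ji}\ \text{ is independent of } j\quad\Longrightarrow\quad m\in 2\mathbb{Z}^n.
\end{equation}

Choose $n^2$ distinct odd primes $\ell_{ji}$ with $\ell_{jj}>\ell_{ji}$ for $i\neq j$, and put
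\[
B_{ji}=t_{ji}+\bigl(E[\ell_{ji}]\setminus\{0\}\bigr),\qquad b_{ji}=\deg B_{ji}=\ell_{ji}^2-1,\qquad M=2\prod_{j,i}\ell_{ji}.
\]
The $B_{ji}$ are pairwise disjoint subschemes of $E[M]\setminus E[2]$, and the $b_{ji}$ are even. The divisor $B_{ji}-b_{ji}[t_{ji}]$ has degree zero and sum zero. It is therefore the divisor of a unique $\varphi_{ji}\in k(E)$ with $\varphi_{ji}(P_0)=1$. On $A$ we define
\[
f_{ji}=\varphi_{ji}\circ\pr_i,\qquad D_{ji}=\pr_i^{-1}(B_{ji}),\qquad Z_j=B_{j1}\times\cdots\times B_{jn},\qquad D=\sum_j D_{jj}.
\]
The divisor $D$ is ample. All $f_{ji}$ are units on $U:=(E\setminus E[M])^n$.

Fix a ring $\mathcal{O}$ of $S$-integers of $k$ in which $M$, $\alpha$, $\beta$ and $\alpha-\beta$ are units, and let $\mathcal{E}$ be the elliptic curve over $\mathcal{O}$ extending $E$. After enlarging $\mathcal{O}$, the divisors of the $\varphi_{ji}$ on $\mathcal{E}$ have no vertical components. A discrete valuation $v$ of a field $F\supset k$ is \emph{good} if its valuation ring contains $\mathcal{O}$.

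Let $v$ be good. Since $\mathcal{E}[M]$ is \'etale, the reductions of the $B_{ji}$ at $v$ are pairwise disjoint. Since $b_{ji}$ is even, every $P=(P_1,\ldots,P_n)\in U(F)$ satisfies
\begin{equation}\label{eq:odd}
v(f_{ji}(P))\ \text{ odd}\quad\Longrightarrow\quad P_i\ \text{ reduces into } B_{ji}\ \text{ at } v.
\end{equation}

\subsection{The fibration}
\begin{definition}
If $n=2$, let $W\to U$ be the family $\Gamma(f_{11},f_{22},f_{12}f_{21})$. If $n\geq 3$, let $W\to U$ be the fiber product of the families $\Gamma(f_{jj},1,f_{ji})$ over all pairs $(j,i)$ with $i\neq j$. Let $X$ be a smooth projective compactification of $W$ over $k$ such that $W\to U$ extends to a morphism $\pi\colon X\to A$.
\end{definition}

The morphism $W\to U$ is smooth and proper with geometrically connected fibers, so $W=\pi^{-1}(U)$. The dimension of $X$ is $3$ if $n=2$ and $n^2$ otherwise. The fiber over $(P_0,\ldots,P_0)$ is a power of $E$, so $X(k)$ is infinite.

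\begin{lemma}\label{lem:local}
Let $v$ be a good valuation of $F$ and let $P\in U(F)$. If the fiber $X_P$ has an $F$-point, then
\begin{equation}\label{eq:star}
\text{for every } j \text{ with } v(f_{jj}(P)) \text{ odd, } v(f_{ji}(P)) \text{ is odd for all } i.
\end{equation}
In particular, $P$ reduces into $Z_j$ for every such $j$. Conversely, if every unit of $v$ is a square and \eqref{eq:star} holds, then $X_P$ has an $F$-point.
\end{lemma}
\begin{proof}
For $n\geq3$, condition \eqref{eq:star} is the condition of Lemma \ref{lem:gamma} for all factors of $X_P$. For $n=2$, the condition of that lemma is that $v(f_{12}f_{21})$ is odd whenever $v(f_{11})$ or $v(f_{22})$ is odd, all functions being evaluated at $P$. By \eqref{eq:odd} and disjointness, $v(f_{21})$ is even when $v(f_{11})$ is odd, and $v(f_{12})$ is even when $v(f_{22})$ is odd. So this condition is again \eqref{eq:star}. The assertion about $Z_j$ follows from \eqref{eq:odd}.
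\end{proof}

\section{The geometry of $X$}\label{sec:geometry}

In this section we embed $k$ in $\mathbb{C}$, work over $\mathbb{C}$, and prove Theorem \ref{thm:B}.(1).

\begin{proposition}\label{prop:pi1}
The homomorphism $\pi_1(X)\to\pi_1(A)$ is an isomorphism.
\end{proposition}
\begin{proof}
A small holomorphic disc in $A$ which lies in $U$ apart from its center defines a point of $U(F)$, where $F$ is the field of convergent Laurent series in a variable $s$. The $s$-adic valuation is good, and its units are squares.

We first show that the fundamental group of a fiber of $W\to U$ has trivial image in $\pi_1(X)$. The fiber is a product of curves, and it suffices to treat each factor. Given a factor, choose $i\neq j$ such that $f_{ji}$ occurs in its third argument. Take a disc transverse to $D_{ji}$ at a general point. On this disc $f_{ji}$ has valuation one and all the other $f_{j'i'}$ are units. Over $F$, the given factor is thus isomorphic to $E^{(s)}$, and the other factors have rational points.

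After shrinking the disc, we obtain a meromorphic map $\Sigma\dashrightarrow X$ from the minimal elliptic surface $\Sigma$ of $E^{(s)}$, which identifies a smooth fiber of $\Sigma$ with the given factor. The central fiber of $\Sigma$ has type $I_0^*$, so it is a tree of spheres, and $\Sigma$ is simply-connected. It remains so after the blow-ups which resolve the map. This proves the claim.

Since $W\to U$ is a fiber bundle with connected fibers, the surjection $\pi_1(W)\to\pi_1(X)$ now factors through a surjection $\rho\colon\pi_1(U)\to\pi_1(X)$. The composite $\pi_1(U)\to\pi_1(A)$ is onto, and its kernel is normally generated by the meridians of the components of $A\setminus U$. It remains to see that $\rho$ kills these meridians. If a disc satisfies \eqref{eq:star}, then near its center it lifts to $X$, by Lemma \ref{lem:local} and properness. Hence $\rho$ kills its boundary.

Consider a component of $A\setminus U$ which is not contained in $D$. On a general transverse disc all $f_{jj}$ have even valuation. So \eqref{eq:star} holds and $\rho$ kills the meridian.

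Now consider a component of $D_{jj}$. It contains a point $z\in Z_j$. Near $z$, the set $A\setminus U$ is a normal crossings divisor with one branch in each of $D_{j1},\ldots,D_{jn}$. Take a disc through $z$ transverse to all these branches. On it, $v(f_{ji})=1$ for all $i$, and $v(f_{j'j'})=0$ for $j'\neq j$. So \eqref{eq:star} holds. The boundary of the disc is the product of the $n$ local meridians. Those with $i\neq j$ are killed by the previous paragraph, and hence so is the remaining one.
\end{proof}

It follows that $\pi$ is the Albanese map of $X$.

\begin{proposition}\label{prop:ws}
The variety $X$ is weakly-special and not special.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:pi1}, every connected finite \'etale cover of $X$ has the form $X'=X\times_AA'$ for an isogeny $A'\to A$. Let $X'\dashrightarrow Y$ be dominant with $Y$ of general type. A positive-dimensional subvariety through a very general point of $Y$ is of general type, so it is not dominated by an abelian variety. The general fibers of $X'\to A'$ are abelian varieties, so they are contracted. Thus $A'$ dominates $Y$, and $Y$ is a point.

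For the second assertion we use Campana's criterion \cite[\S 2]{Ca04}: a smooth projective variety is special if and only if, for all $p>0$, its sheaf of $p$-forms contains no line bundle of Iitaka dimension $p$. Let $\omega$ be a non-zero regular $n$-form on $A$, and let $G=(\pi^*D)_{\mathrm{red}}$. We claim that $\pi^*\omega$, as a section of $\Omega^n_X$, vanishes along $G$.

Let $G_0$ be a component of $\pi^{-1}(D_{jj})$, with valuation $v$. Near any point of $D_{jj}$, the function $f_{jj}$ is part of a system of local coordinates on $A$. If $v(f_{jj})\geq2$, then $df_{jj}$ vanishes along $G_0$. If $v(f_{jj})=1$, then Lemma \ref{lem:local}, applied to the generic point of $X$, shows that $\pi(G_0)$ is a point of $Z_j$. There $f_{j1},\ldots,f_{jn}$ are local coordinates, and all of them vanish on $G_0$. As $n\geq2$, the wedge product of their differentials vanishes along $G_0$.

Hence $\mathcal{O}_X(G)\subset\Omega^n_X$. Since $D$ is ample, $G$ has Iitaka dimension $n$.
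\end{proof}

\section{Rational points}\label{sec:points}

We now prove Theorem \ref{thm:B}.(3). The arithmetic input is Faltings's theorem that a curve of genus at least two over a finitely generated field of characteristic zero has finitely many rational points \cite{Fal}. A \emph{model} of a finitely generated field $L\supset k$ is an integral regular scheme of finite type over $\mathcal{O}$ with function field $L$. Its prime divisors define good valuations.

\begin{lemma}\label{lem:faltings}
Let $\mathcal{V}$ be a model of $L$ and let $1\leq j\leq n$. There are only finitely many $Q\in E(L)\setminus E[M]$ such that $\varphi_{jj}(Q)$ has even order along every prime divisor of $\mathcal{V}$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal{V}$ is affine. Its unit group and divisor class group are finitely generated \cite[Chapter~2, \S7]{Lang}. So the elements $\varphi_{jj}(Q)$ in question lie in finitely many classes $\delta$ modulo squares. Each $Q$ then lifts to an $L$-point of one of the curves $\delta z^2=\varphi_{jj}$. These are double covers of $E$ branched at $b_{jj}$ points, so they have genus $1+b_{jj}/2\geq 2$.
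\end{proof}

Fix $L$ and $K$ as in Theorem \ref{thm:B}.(3), and put $\mathcal{P}=U(L)\cap\pi(X(L))$. It is enough to control one coordinate of each point of $\mathcal{P}$.

\begin{lemma}\label{lem:one}
For every $j$ and every $Q\in E(L)$, only finitely many $P\in\mathcal{P}$ have $P_j=Q$.
\end{lemma}
\begin{proof}
We may assume that $Q\notin E[M]$. Choose a model $\mathcal{V}$ over which $Q$ extends to a section disjoint from $\mathcal{E}[M]$. If $P_j=Q$, then at no prime divisor of $\mathcal{V}$ does $P$ reduce into any $Z_i$, because $Z_i\subset A[M]$. By Lemma \ref{lem:local}, every $\varphi_{ii}(P_i)$ has even order along all prime divisors of $\mathcal{V}$. Now apply Lemma \ref{lem:faltings} for each $i$.
\end{proof}

\subsection{Constant points}

\begin{proposition}\label{prop:constant}
Only finitely many $P\in\mathcal{P}\cap A(K)$ have linearly dependent coordinates.
\end{proposition}
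\begin{proof}
For a large enough finite set $S$ of places of $K$, including the infinite ones, we have $\mathcal{O}\subset\mathcal{O}_{K,S}$, and $L$ has a model which is smooth and surjective over $\Spec\mathcal{O}_{K,S}$. A component of its fiber over a place $v\notin S$ gives a good valuation of $L$ whose restriction to $K$ is exactly $v$. So by Lemma \ref{lem:local}, for all $P\in\mathcal{P}\cap A(K)$ and all $v\notin S$,
\begin{equation}\label{eq:reduce}
v(\varphi_{jj}(P_j))\ \text{ odd}\quad\Longrightarrow\quad P\ \text{ reduces into } Z_j\ \text{ at } v.
\end{equation}

Suppose that the coordinates of $P$ are linearly dependent. Then there is a primitive vector $m\in\mathbb{Z}^n$ such that $R=\sum_i m_iP_i$ is a torsion point. Let $R_2$ be its $2$-primary component.

Assume that $P$ reduces into $Z_j$ at some $v\notin S$. Every point of $Z_j$ is the sum of $t_j$ and a point of odd order. Hence $R_2$ and $\sum_i m_it_{ji}$ have the same reduction at $v$. Reduction is injective on $2$-primary torsion, as $v$ has odd residue characteristic. Therefore
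\[
R_2=\sum_i m_it_{ji}\qquad\text{in } E(K).
\]
This equality no longer involves $v$. By \eqref{eq:parity} it cannot hold for all $j$, since $m$ is primitive.

So there is an index $j$ such that $P$ does not reduce into $Z_j$ at any place outside $S$. By \eqref{eq:reduce} and Lemma \ref{lem:faltings} for the model $\Spec\mathcal{O}_{K,S}$ of $K$, the coordinate $P_j$ lies in a finite set independent of $P$. We conclude by Lemma \ref{lem:one}.
\end{proof}

\subsection{Non-constant points}

\begin{proposition}\label{prop:nonconstant}
The set $\mathcal{P}\setminus A(K)$ is finite.
\end{proposition}
\begin{proof}
We may assume that $L\neq K$. Write $L=K(V)$ with $V$ a smooth projective variety over $K$, so that points of $E(L)$ are morphisms $V\to E$. Embed $K$ in $\mathbb{C}$. Let $C\subset V_{\mathbb{C}}$ be a very general complete intersection curve of very ample divisors, or $V_\mathbb{C}$ itself if $\dim V=1$, and let $g$ be its genus. As $W(L)$ is countable, each of its elements restricts to an element of $W(\mathbb{C}(C))$. A non-constant morphism $V\to E$ has positive degree on $C$. In particular, restriction to $C$ is injective on $E(L)$.

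Let $P\in\mathcal{P}\setminus A(K)$, and let $d_i$ be the degree of $P_i|_C$. Choose $j$ with $d_j$ maximal, so that $d_j>0$, and choose any $i\neq j$. Let $N$ be the number of points of multiplicity one in the divisor $(P_j|_C)^*B_{jj}$. By Lemma \ref{lem:local}, $P_i$ maps each of these points into $B_{ji}$. Since $P_i(C)\not\subset B_{ji}$, we get
\[
N\leq b_{ji}d_i\leq b_{ji}d_j<b_{jj}d_j.
\]
Thus $P_j|_C$ has a branch value in $B_{jj}$. A point of multiplicity $e\geq2$ contributes $e-1\geq e/2$ to the ramification divisor, which has degree $2g-2$. So $N\geq b_{jj}d_j-(4g-4)$, and therefore $d_j\leq 4g-4$.

Up to translation, there are finitely many morphisms $C\to E$ of bounded degree. Only finitely many translates of a non-constant one have a branch value in $B_{jj}$. Hence $P_j$ lies in a finite set independent of $P$, and Lemma \ref{lem:one} finishes the proof.
\end{proof}

Propositions \ref{prop:constant} and \ref{prop:nonconstant} prove Theorem \ref{thm:B}.(3).

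\begin{remark}
The rank hypothesis is essential to this method. When $\rk E(K)\geq n$, a point of $A(K)$ may reduce into every $Z_j$, at primes which vary with the point. One would then have to bound the points on infinitely many twists $\delta z^2=\varphi_{jj}$ at once, which is a problem of abc type.
\end{remark}

\section{Adelic points and the proofs of the main results}\label{sec:adelic}

In this section $K$ is any finite extension of $k$.

\begin{lemma}\label{lem:brauer}
The group $\Br(X_K)/\pi^*\Br(A_K)$ is finite.
\end{lemma}
\begin{proof}
Let $C_i\to E$ be the cover obtained by adjoining square roots of $\varphi_{1i},\ldots,\varphi_{ni}$. Over $C_1\times\cdots\times C_n$ the generic fiber of $\pi$ becomes a power of $E$. So $X$ is dominated by a product of curves. For a smooth projective variety over a number field with this property, the Galois invariants of the geometric Brauer group are finite, by work of Ieronymou, Skorobogatov and Zarhin; see \cite[Chapter~16]{CTS}. Hence the algebraic Brauer group $\Br_1(X_K)$ has finite index in $\Br(X_K)$.

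By Proposition \ref{prop:pi1}, $\pi^*$ identifies $\Pic^0(A_{\overline{K}})$ with $\Pic^0(X_{\overline{K}})$, and $\NS(X_{\overline{K}})$ is torsion-free. So $\mathrm{H}^1(K,\NS(X_{\overline{K}}))$ is finite, and
\[
\mathrm{H}^1(K,\Pic(A_{\overline{K}}))\longrightarrow \mathrm{H}^1(K,\Pic(X_{\overline{K}}))
\]
has finite cokernel. By the Hochschild--Serre spectral sequence, this is the map $\Br_1(A_K)/\Br(K)\to\Br_1(X_K)/\Br(K)$.
\end{proof}

\begin{proposition}\label{prop:adelic}
The variety $X$ is unobstructed over $K$.
\end{proposition}
\begin{proof}
Fix a finite place $w$ and a point $x\in X(k)$ above $(P_0,\ldots,P_0)$. Let $\theta_1,\ldots,\theta_r$ generate $\Br(X_K)$ modulo $\pi^*\Br(A_K)$. Choose a finite set $S$ of places, containing $w$ and the infinite places, with the following property: every $v\notin S$ is good, $MP_0$ does not reduce to zero at $v$, and all $\theta_i$ vanish on $X(K_v)$.

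For finite $v\in S$, choose an open neighborhood $N_v\subset W(K_v)$ of $x$ on which all $\theta_i$ are constant. The set $\pi(N_v)$ is open, because $W\to U$ is smooth.

For every finite place $v$, the group $E(K_v)$ is profinite. So for $u\in(\widehat{\mathbb{Z}}^\times)^n$ we may define
\[
a_v(u)=(u_1P_0,\ldots,u_nP_0)\in A(K_v).
\]
There is an open subgroup $H\subset\widehat{\mathbb{Z}}^\times$ such that $a_v(u)\in\pi(N_v)$ for all $u\in H^n$ and all finite $v\in S$. Given $u\in H^n$, we choose an adelic point $(x_v)$ as follows.
\begin{itemize}
\item For infinite $v$, put $x_v=x$.
\item For finite $v\in S$, let $x_v$ be any point of $N_v$ above $a_v(u)$.
\item For $v\notin S$, let $x_v$ be any $K_v$-point above $a_v(u)$.
\end{itemize}
The last choice is possible. Indeed, the reductions of $u_iP_0$ and $P_0$ have the same order, which does not divide $M$. So all $f_{ji}(a_v(u))$ are units, and the fiber is a product of genus one curves with good reduction. It has a point by the Hasse bound and Hensel's lemma.

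The point $(x_v)$ is orthogonal to the $\theta_i$, since it has the same local invariants as $x$. Approximate the $u_i$ by odd integers $m_i$. The rational points $(m_1P_0,\ldots,m_nP_0)$ converge to $\pi(x_v)$ at all finite places, and lie in the same connected component as $\pi(x_v)$ at the infinite places. The conditions imposed by Brauer classes and by torsors under finite group schemes are closed, and at an infinite place they depend only on the connected component. So $(\pi(x_v))$ satisfies all these conditions on $A_K$.

Consequently $(x_v)$ is orthogonal to $\Br(X_K)$. By Proposition \ref{prop:pi1}, $X_K$ and $A_K$ have the same \'etale fundamental group. So every $X_K$-torsor under a finite group scheme comes from $A_K$, and $(x_v)$ lifts to a twist of it.

Finally, $HP_0$ is an infinite subset of $E(K_w)$, as $P_0$ has infinite order. So the points $a_w(u)$ with $u\in H^n$ are Zariski dense in $A_{K_w}$. For each $u$, the point $x_w$ ranges over a non-empty open set of $K_w$-points of a smooth geometrically connected fiber. Thus the points $x_w$ are Zariski dense in $X_{K_w}$.
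\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The dimension of $X$ and the infinitude of $X(k)$ were noted in Section \ref{sec:construction}. The rest of Theorem \ref{thm:B} consists of Propositions \ref{prop:pi1}, \ref{prop:ws}, \ref{prop:constant}, \ref{prop:nonconstant} and \ref{prop:adelic}. For Theorem \ref{thm:A}, take $k=\mathbb{Q}$, $n=2$, $\alpha=5$, $\beta=-5$ and $P_0=(-4,6)$, and note that $K$ is algebraically closed in $K(V)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $Y\subset X$ be a smooth $n$-dimensional complete intersection of sufficiently ample divisors through a given $k$-point. Its canonical bundle is ample by adjunction. Since $n\geq 2$, the Lefschetz theorem gives $\pi_1(Y)\cong\pi_1(X)\cong\pi_1(A)$. Every fiber of $\pi$ has dimension at least $\dim X-n$, so it meets $Y$. Thus $Y\to A$ is surjective. By Theorem \ref{thm:B}, the image of $Y(K(V))$ in $A_{K(V)}$ is not dense, and the corollary follows.
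\end{proof}

\end{document}
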